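\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Submodules of finite defect]{Submodules of finite defect in the Hardy space of the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

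\begin{abstract}
We determine all submodules of $H^2(\D^2)$ whose defect operator has finite rank, and classify them up to unitary equivalence by pairs of matrix inner functions of one variable.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Arv} Arveson showed that a nonzero graded submodule of the Drury-Arveson space $H^2_d$, $d\geq 2$, can have a defect operator of finite rank only if it has finite codimension. This was extended to submodules generated by polynomials by Guo \cite{Guo1}, and recently to all submodules by Wang, Zhang and Zhu \cite{WZZ}. In \cite{Guo2} Guo took up the corresponding {\em finite defect problem} for the Hardy and Bergman spaces: which submodules have a defect operator of finite rank? In this paper we solve the problem for the Hardy space $H^2=H^2(\D^2)$ of the bidisk. (Other domains, and the Bergman spaces, are not treated.)

Let $M\subset H^2$ be a submodule, and let $R_1,R_2$ denote multiplication by the coordinates $z,w$ on $M$. The defect operator of $M$, also called the {\em core operator} \cite{GY}, is
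\begin{equation*}
 \Delta_M=I-R_1R_1^*-R_2R_2^*+R_1R_2R_1^*R_2^*.
\end{equation*}
On the bidisk finite defect is far from implying finite codimension. The rank of $\Delta_M$ is one exactly when $M=\theta H^2$ with $\theta$ inner \cite{Man},\cite{GY}, and if it is finite and nonzero then it is odd \cite{Yang1}. Rank three occurs for $\phi(z)H^2+\psi(w)H^2$ with $\phi,\psi$ nonconstant and inner, and for the submodules of Izuchi and Ohno \cite{IO}. There is a classification under the additional hypothesis that the commutator $[R_1^*,R_2]$ is normal \cite{DSSS}; see also \cite{HQY} and the survey \cite{Yang2}. Without such a hypothesis we know of no earlier description, even in rank three.

Our description uses the following data. A matrix function in $H^\infty(\D)$ is {\em inner} if its boundary values are isometries almost everywhere. A {\em normalized pair of size $k\geq 0$} consists of two $(k+1)\times k$ inner functions $V=V(z)$ and $U=U(w)$ with $V(0)=0$ and $\|U(0)\|<1$. We call the pair {\em admissible} if
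\begin{equation}\label{admissible}
 \int_{\T^2}\frac{\det\big((V-U)^*(V-U)\big)}{|\det(I-V^*U)|^2}\,d\sigma_2=k+1,
\end{equation}
where $\sigma_2$ is normalized Lebesgue measure. (The integral never exceeds $k+1$. Equality means that a family of Clark measures is absolutely continuous, and it holds for instance when the denominator is bounded below.) A row $F$ of $k+1$ functions in $H^2$ is {\em adapted} to the pair if
\begin{equation}\label{adapted}
 FV=FU\quad\text{and}\quad |F|^2-|FV|^2=1\qquad\text{a.e. on }\T^2.
\end{equation}
We write $[F]$ for the submodule generated by the entries of $F$.

\begin{thm}\label{thm-main}
A nonzero submodule $M\subset H^2(\D^2)$ has finite defect if and only if $M=[F]$ for a row $F$ adapted to an admissible pair $(V,U)$. If the pair has size $k$, then $\Delta_M$ has rank $2k+1$, and the reproducing kernel of $M$ is
\begin{equation}\label{kernel}
 \frac{F(z,w)\big(I-V(z)V(z')^*\big)F(z',w')^*}{(1-z\ov{z'})(1-w\ov{w'})}.
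\end{equation}
Every admissible pair has an adapted row. Submodules arising from admissible pairs $(V,U)$ and $(V',U')$ are unitarily equivalent if and only if $V'=\tau_1V\tau_2$ and $U'=\tau_1U\tau_2$ for some constant unitary matrices $\tau_1,\tau_2$.
\end{thm}

When $k=0$ an adapted row is just an inner function. The next case can be read off at once:

\begin{cor}\label{cor-three}
The submodules whose defect operator has rank three are exactly those generated by two $H^2$ functions of the form
\begin{equation*}
 h\cdot(v_1(z)-u_1(w)),\qquad h\cdot(v_2(z)-u_2(w)),
\end{equation*}
where $(v_1,v_2)^T$ and $(u_1,u_2)^T$ are inner columns, the first vanishing at $0$ and the second nonconstant, and where $h$ and $\beta:=v_1(z)\ov{u_1(w)}+v_2(z)\ov{u_2(w)}$ satisfy
\begin{equation*}
 |h|=\frac{1}{|1-\beta|}\quad\text{a.e. on }\T^2,\qquad \int_{\T^2}\re\frac{1}{1-\beta}\,d\sigma_2=1.
\end{equation*}
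\end{cor}

\begin{proof}
Take $k=1$. Since $|V-U|^2=2\re(1-\beta)$, the integrand in (\ref{admissible}) is $2\re\frac{1}{1-\beta}$. The solutions of $FV=FU$ are the rows $F=h\cdot(v_2-u_2,\,u_1-v_1)$, and for these $|F|^2-|FV|^2=|h|^2|1-\beta|^2$.
\end{proof}

For submodules generated by polynomials, which are the main concern of \cite{Guo2}, the theorem leads to a simpler answer.

\begin{cor}\label{cor-poly}
A nonzero submodule of $H^2(\D^2)$ generated by polynomials has finite defect if and only if it equals $\theta N$ for a rational inner function $\theta$ and a submodule $N$ of finite codimension.
\end{cor}

Our method is adapted from the work of Jury and Martin \cite{JM} on extremal multipliers of $H^2_d$. They use a partial isometry on a Herglotz space to single out a solution of the Gleason problem whose defect has rank two. They then read the defect identity as the statement that a colligation is isometric, and obtain the column $(b,a)^T$ as its transfer function. Here we read one finite rank identity for $\Delta_M$ in this way twice, once for each variable. The two transfer functions are $V$ and $U$, and a Herglotz function ties them together.

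The proof of Theorem~\ref{thm-main} is divided into Propositions~\ref{prop-necessity}, \ref{prop-existence}, \ref{prop-sufficiency} and \ref{prop-uniqueness}. Section~\ref{sec:review} collects what we need about colligations and Clark measures. In Section~\ref{sec:finite} we extract an admissible pair from a submodule of finite defect, and in Section~\ref{sec:h} we construct adapted rows. Section~\ref{sec:conclusion} completes the proof. In Section~\ref{sec:applications} we prove Corollary~\ref{cor-poly}, and show by a rank three example that Yang's numerical invariants need not decrease.

\section{Model spaces, colligations, and Clark measures}\label{sec:review}

A {\em submodule} is a closed subspace of $H^2$ invariant under multiplication by $z$ and $w$; it is then invariant under $H^\infty(\D^2)$. Two submodules are {\em unitarily equivalent} if there is a unitary between them which intertwines the pairs $(R_1,R_2)$. We write $H^2_z$ and $H^2_w$ for the Hardy spaces in the separate variables, $\sigma$ for normalized Lebesgue measure on $\T$, and $|\cdot|$ for the Euclidean norm. Functions are identified with their boundary values. If $f\in H^2$, then $f(\cdot,w)\in H^2_z$ for almost every $w\in\T$. A general reference is \cite{Rud}.

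If $\Theta$ is a $p\times k$ inner function, its model space $\cH(\Theta)=H^2_z(\C^p)\ominus\Theta H^2_z(\C^k)$ is invariant under the backward shift and has reproducing kernel
\begin{equation*}
 k^\Theta_\lambda(z)=\frac{I-\Theta(z)\Theta(\lambda)^*}{1-z\ov\lambda}.
\end{equation*}
If $q\in\cH(\Theta)$, then $zq$ is orthogonal to $z\Theta H^2_z(\C^k)$, so there is a unique decomposition
\begin{equation}\label{zq}
 zq=q'+\Theta c,\qquad q'\in\cH(\Theta),\quad c\in\C^k.
\end{equation}
The next lemma is classical, and we include its short proof.

\begin{lem}\label{lem-colligation}
Let $\mathcal X$ be a Hilbert space and let
\begin{equation*}
 {\bf L}=\begin{bmatrix}X&B\\ C&D\end{bmatrix}:\begin{bmatrix}\mathcal X\\ \C^k\end{bmatrix}\to\begin{bmatrix}\mathcal X\\ \C^p\end{bmatrix}
\end{equation*}
be a unitary colligation with $X^n\to0$ strongly. Then the transfer function $\Theta(z)=D+zC(I-zX)^{-1}B$ is inner, and $\cO x=C(I-zX)^{-1}x$ defines a unitary operator from $\mathcal X$ onto $\cH(\Theta)$.
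\end{lem}

\begin{proof}
Given $x_0\in\mathcal X$ and a polynomial $c=\sum c_nz^n$, put $(x_{n+1},e_n)={\bf L}(x_n,c_n)$. Then $\sum e_nz^n=\cO x_0+\Theta c$. Since ${\bf L}$ is isometric and $x_n\to0$, we have $\sum|e_n|^2=\|x_0\|^2+\sum|c_n|^2$. So $(x,c)\mapsto\cO x+\Theta c$ is an isometry of $\mathcal X\oplus H^2_z(\C^k)$ into $H^2_z(\C^p)$. Every polynomial $\sum_{n<N}e_nz^n$ lies in its range, as we see by running the recursion backwards from $x_N=0$. Hence it is unitary.
\end{proof}

Now let $V,U$ be $p\times k$ inner functions with $V(0)=0$, and put
\begin{equation*}
 b(z,w)=V(z)U(w)^*.
\end{equation*}
Fix $w\in\T$ such that $U(w)$ is an isometry. Then $b(\cdot,w)$ is a contractive analytic function vanishing at $0$. Its {\em Clark measure} is the positive $p\times p$ matrix measure $\mu_w$ on $\T$ defined by
\begin{equation}\label{herglotz}
 (I+b(\lambda,w))(I-b(\lambda,w))^{-1}=\int_\T\frac{z+\lambda}{z-\lambda}\,d\mu_w(z),\qquad\lambda\in\D.
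\end{equation}
We have $\mu_w(\T)=I$, and the entries of $(I-b(\cdot,w))^{-1}$ belong to the Smirnov class. Add (\ref{herglotz}) to its adjoint at a second point $\nu$. Since $b(\lambda,w)b(\nu,w)^*=V(\lambda)V(\nu)^*$, the result is
\begin{equation}\label{clark}
 (I-b(\lambda,w))\int_\T\frac{d\mu_w(z)}{(1-\lambda\ov z)(1-\ov\nu z)}\,(I-b(\nu,w)^*)=k^V_\nu(\lambda).
\end{equation}
On $\T^2$ put $\delta=\det(I-V^*U)$. Then $\ov\delta=\det(I-b)$ is bounded and analytic in $z$, with value $1$ at $z=0$, so $\delta\neq0$ almost everywhere. By Fatou's theorem the absolutely continuous part of $\mu_w$ has density $\Phi(\cdot,w)$, where
\begin{equation}\label{Phi}
 \Phi=(I-b)^{-1}(I-VV^*)(I-b^*)^{-1}=(I-b)^{-1}+(I-b^*)^{-1}-I.
\end{equation}
Note that $\Phi$ has rank $p-k$ almost everywhere.

When $p=k+1$ we let $m$ denote the row of signed maximal minors of $V-U$, so that
\begin{equation*}
 m(z,w)e=\det\begin{bmatrix}V(z)-U(w)&e\end{bmatrix},\qquad e\in\C^{k+1}.
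\end{equation*}
The entries of $m$ lie in $H^\infty(\D^2)$.

\begin{lem}\label{lem-pairs}
Let $(V,U)$ be a normalized pair of size $k$.
\begin{itemize}
\item[(i)] A measurable row $F$ on $\T^2$ satisfies (\ref{adapted}) if and only if $F=hm$ with $|h|=1/|\delta|$ a.e. In that case $F^*F=\Phi$.
\item[(ii)] The integrand in (\ref{admissible}) equals $|m|^2/|\delta|^2$, and its integral is at most $k+1$. The pair is admissible if and only if $\mu_w$ is absolutely continuous for almost every $w$.
\item[(iii)] If $|\delta|$ is bounded below, then $(V,U)$ is admissible. If $\|V^*U\|<1$ a.e., then $(V,\alpha U)$ is admissible for almost every $\alpha\in\T$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We work at a point of $\T^2$ where $V,U$ are isometries and $\delta\neq0$. Since $V^*(V-U)$ is invertible, $V-U$ has rank $k$, and the rows which annihilate it are the multiples of $m$. Choose a unit vector $v$ with $vv^*=I-VV^*$. The matrix $[V\ \ v]$ is unitary, and multiplying $[V-U\ \ v]$ on the left by its adjoint shows that $|mv|=|\delta|$. So for $F=hm$ we have $|F|^2-|FV|^2=|Fv|^2=|h|^2|\delta|^2$, which proves the equivalence. If (\ref{adapted}) holds, then the row
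\begin{equation}\label{a-row}
 a:=F(I-b^*)=F(I-VV^*)
\end{equation}
is a unimodular multiple of $v^*$. Thus $a^*a=I-VV^*$, which says that $F^*F=\Phi$.

(ii) The Cauchy-Binet formula gives $\det((V-U)^*(V-U))=|m|^2$. By (i) the integrand is therefore $\tr\Phi$. For almost every $w$ its integral in $z$ is $k+1$ minus the trace of the total mass of the singular part of $\mu_w$.

(iii) In the first case $(I-b(\cdot,w))^{-1}$ is a Smirnov class function with bounded boundary values. It is thus bounded, and its mean is $I$, so $\Phi$ has mean $I$ by (\ref{Phi}). In the second case $b$ has spectral radius less than $1$ almost everywhere. Replacing $U$ by $\alpha U$ replaces $b$ by $\ov\alpha b$, and the average of (\ref{Phi}) over $\alpha$ is $I$. So the integrals in (\ref{admissible}) have average $k+1$, and by (ii) almost all of them equal $k+1$.
\end{proof}

\section{Submodules of finite defect}\label{sec:finite}

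This section contains the necessity part of Theorem~\ref{thm-main}.

\begin{prop}\label{prop-necessity}
Let $M\neq\{0\}$ be a submodule of finite defect. Then there are an admissible pair $(V,U)$ and a row $F$ adapted to it such that $M=[F]$. Moreover multiplication by $F$ maps $\cH(V)$ unitarily onto $M\ominus wM$, and maps $\cH(U)$ (in the variable $w$) unitarily onto $M\ominus zM$.
\end{prop}

We start from the wandering subspaces $\cW_1=M\ominus zM$ and $\cW_2=M\ominus wM$, as in the theory of Berger, Coburn and Lebow \cite{BCL}. In terms of orthogonal projections,
\begin{equation}\label{two-ways}
 \Delta_M=P_{\cW_2}-P_{z\cW_2}=P_{\cW_1}-P_{w\cW_1}.
\end{equation}
Define
\begin{equation*}
 \cN=\cW_2\cap z\cW_2,\qquad\cE=\cW_2\ominus\cN,\qquad\cG=z\cW_2\ominus\cN.
\end{equation*}

\begin{lem}\label{lem-defect}
For every submodule $M$ we have $\cE\cap\cG=\{0\}$ and $\ker\Delta_M=M\ominus(\cE+\cG)$, so that $\rank\Delta_M=\dim\cE+\dim\cG$. Furthermore
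\begin{equation}\label{W1-split}
 \cW_1\oplus\cG=w\cW_1\oplus\cE.
\end{equation}
\end{lem}

\begin{proof}
The space $\cE\cap\cG$ is contained in $\cN$ and orthogonal to it, so it is zero. By (\ref{two-ways}), $\Delta_M=P_\cE-P_\cG$. If $\Delta_Mx=0$, then $P_\cE x=P_\cG x$ lies in $\cE\cap\cG$ and hence vanishes. This identifies the kernel. Using (\ref{two-ways}) again we get $P_{\cW_1}+P_\cG=P_{w\cW_1}+P_\cE$. Since $\cG\subset zM$ and $\cE\perp wM$, the two projections on each side have orthogonal ranges, and (\ref{W1-split}) follows.
\end{proof}

For the rest of the section $M$ is nonzero and has finite defect. Put $p=\dim\cE$ and $k=\dim\cG$, and let $F$ and $G$ be rows whose entries are orthonormal bases of $\cE$ and $\cG$. We define two colligations
\begin{equation*}
 {\bf L}_z:\cW_2\oplus\C^k\to\cW_2\oplus\C^p,\qquad {\bf L}_w:\cW_1\oplus\C^k\to\cW_1\oplus\C^p.
\end{equation*}
The first is given by ${\bf L}_z(g,c)=(g',e)$, where $Fe=P_\cE g$ and $zg'=P_\cN g+Gc$. It is unitary because $\cW_2=\cN\oplus\cE$ and $z\cW_2=\cN\oplus\cG$, and it satisfies
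\begin{equation}\label{gleason-z}
 g+Gc=zg'+Fe.
\end{equation}
The second is given by ${\bf L}_w(g,c)=(g',e)$, where
\begin{equation}\label{gleason-w}
 g+Gc=wg'+Fe.
\end{equation}
It is well defined and unitary by (\ref{W1-split}). Let $X_z$ and $X_w$ be the upper left corners of these colligations. For $c=0$, equations (\ref{gleason-z}) and (\ref{gleason-w}) say that $X_z$ and $X_w$ solve Gleason problems in $\cW_2$ and $\cW_1$, with $\cE$ in the role of the constants.

The iteration in the next proof is Hitt's \cite{Hitt}, and the lemma is a relative of the stability results in \cite{BT},\cite{CCP}.

\begin{lem}\label{lem-stable}
$X_z^n\to0$ and $X_w^n\to0$ strongly.
\end{lem}

\begin{proof}
The isometries $R_1,R_2$ are pure, so $R_j^{*n}\to0$ strongly. Applying $R_2^*$ to (\ref{gleason-w}) gives $X_w=R_2^*|_{\cW_1}$, which takes care of $X_w$.

For $X_z$ we need an estimate. Write $P=P_{\cW_2}$. Since $R_1$ leaves $wM$ invariant, $PR_1=PR_1P$. Hence $\Delta_MR_1=PR_1-R_1P=-(I-P)R_1P$, and
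\begin{equation*}
 \|\Delta_MR_1x\|^2=\|Px\|^2-\|PR_1x\|^2,\qquad x\in M.
\end{equation*}
Replacing $x$ by $R_1^{i-1}x$ and summing, we find $\sum_{i\geq1}\|\Delta_MR_1^ix\|^2\leq\|x\|^2$. By duality,
\begin{equation}\label{row-bound}
 \Big\|\sum_{i\geq1}R_1^{*i}\Delta_Mx_i\Big\|^2\leq\sum_{i\geq1}\|x_i\|^2
\end{equation}
for every finite sequence $(x_i)$ in $M$.

Let $g\in\cW_2$. Iterating (\ref{gleason-z}) with $c=0$ gives
\begin{equation}\label{iteration}
 g=z^nX_z^ng+\sum_{j<n}z^jFe_j,\qquad\text{where}\quad\sum_j|e_j|^2\leq\|g\|^2.
\end{equation}
The finite dimensional space $\cE$ lies in the range of $\Delta_M$, so we can write $Fe_j=\Delta_My_j$ with $\sum\|y_j\|^2<\infty$. Applying $R_1^{*n}$ to (\ref{iteration}),
\begin{equation*}
 X_z^ng=R_1^{*n}g-\sum_{j<n}R_1^{*(n-j)}\Delta_My_j.
\end{equation*}
Fix $J$. As $n\to\infty$, the term $R_1^{*n}g$ and the terms with $j<J$ tend to $0$. By (\ref{row-bound}) the remaining terms have a sum of norm at most $(\sum_{j\geq J}\|y_j\|^2)^{1/2}$. Since $J$ is arbitrary, $X_z^ng\to0$.
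\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-necessity}]
Let $V(z)$ and $U(w)$ be the transfer functions of ${\bf L}_z$ and ${\bf L}_w$. By Lemmas~\ref{lem-colligation} and \ref{lem-stable} they are $p\times k$ inner functions, and we have unitaries $\cO_z:\cW_2\to\cH(V)$ and $\cO_w:\cW_1\to\cH(U)$. Letting $n\to\infty$ in (\ref{iteration}) gives $g=F\cO_zg$ on $\D^2$ for all $g\in\cW_2$. In the same way $g=F\cO_wg$ for all $g\in\cW_1$. This proves the last sentence of the proposition. In particular $p\geq1$, since $\cW_2\neq\{0\}$. The functions $k^V_\lambda e$ are bounded and span a dense subspace of $\cH(V)$, so $\cW_2\subset[F]$. As $M=\bigoplus_{n\geq0}w^n\cW_2$, we get $M=[F]$.

Next take $g=0$ in (\ref{gleason-z}). This gives $Gc=F(e+z\cO_zg')=FVc$, and here $V(0)c=e=0$. Treating (\ref{gleason-w}) likewise, we obtain
\begin{equation*}
 FV=G=FU,\qquad V(0)=0,\qquad FU(0)c=P_\cE Gc.
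\end{equation*}
Since $\cE\cap\cG=\{0\}$, the last identity shows that $\|U(0)\|<1$.

It remains to prove that $p=k+1$, that the pair is admissible, and that $|F|^2-|FV|^2=1$. From $FV=FU$ we have
\begin{equation}\label{F-kernel}
 Fk^V_\lambda e=\frac{F\,(I-b(\lambda,w)^*)e}{1-z\ov\lambda},\qquad\lambda\in\D,\quad e\in\C^p.
\end{equation}
Each $g\in\cW_2$ is orthogonal to $w^ng$ for all $n\geq1$, so $\int|g(z,w)|^2d\sigma(z)=\|g\|^2$ for almost every $w$. Apply this to the functions (\ref{F-kernel}) for a countable dense set of $(\lambda,e)$. By continuity we find that for almost every $w$, and all $\lambda\in\D$,
\begin{equation*}
 (I-b(\lambda,w))\int_\T\frac{F(z,w)^*F(z,w)}{|1-z\ov\lambda|^2}\,d\sigma(z)\,(I-b(\lambda,w)^*)=k^V_\lambda(\lambda).
\end{equation*}
By (\ref{clark}), the measures $\mu_w$ and $(F^*F)(\cdot,w)\,d\sigma$ have the same Poisson integral, so they are equal. Thus $\mu_w$ is absolutely continuous and $\Phi=F^*F$. Comparing ranks gives $p-k=1$, and the pair is admissible by Lemma~\ref{lem-pairs}(ii). Finally, $\Phi=F^*F$ says that the row $a$ of (\ref{a-row}) satisfies $a^*a=I-VV^*$. Taking traces, $|F|^2-|FV|^2=|a|^2=1$.
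\end{proof}

{\em Remark:} The formulas $F=a(I-b^*)^{-1}$ and $a^*a+bb^*=I$ parallel Sarason's description \cite{Sar} of the isometric multipliers $a/(1-b)$ of model spaces in the disk. Note also that $U(0)$ is the matrix of $P_\cE|_\cG$. So if $s_1,\dots,s_k$ are its singular values, the nonzero eigenvalues of $\Delta_M=P_\cE-P_\cG$ are $1$ and $\pm\sqrt{1-s_j^2}$.

\section{The $h$-function}\label{sec:h}

We now show that no further condition on $(V,U)$ is hidden in the requirement that $F$ be holomorphic.

\begin{prop}\label{prop-existence}
Every normalized pair has an adapted row.
\end{prop}

By Lemma~\ref{lem-pairs} we need a function $h$ with $|h|=1/|\delta|$ such that the entries of $hm$ are in $H^2$. Outer functions with prescribed modulus are not available on the bidisk. Rudin's theorem on lower semicontinuous moduli \cite{Rud} does not apply either, since $V$ and $U$ need not be continuous. We use instead an iteration of the kind introduced by Aleksandrov \cite{Ale}, together with the following theorem of Douglas and Rudin \cite{DR}: {\em the functions $\ov\theta f$, with $\theta$ inner and $f\in H^\infty(\D)$, are norm dense in $L^\infty(\T)$.}

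Let $\mathcal A$ be the algebra of finite sums $\sum f_i(z)g_i(w)$ with $f_i,g_i\in H^\infty(\D)$. Let $\mathcal C$ be the norm closure in $L^\infty(\T^2)$ of the finite sums of this form with $f_i,g_i\in L^\infty(\T)$. Then $\mathcal C$ is a unital C*-algebra containing $\mathcal A$ and $\delta$.

\begin{lem}\label{lem-modulus}
If $\phi\in\mathcal C$ and $\phi\geq\epsilon>0$, there is $g\in\mathcal A$ with $\frac13\phi\leq|g|\leq\frac23\phi$ a.e. on $\T^2$.
\end{lem}

\begin{proof}
Approximate $\phi/2$ by a finite sum of products, and apply the Douglas-Rudin theorem to each factor. After passing to a common denominator we obtain inner functions $\theta_1(z),\theta_2(w)$ and $g\in\mathcal A$ with $\|\phi/2-\ov{\theta_1\theta_2}\,g\|_\infty\leq\epsilon/6$. This $g$ has the required modulus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-existence}]
The finite measure $d\rho=|m|^2d\sigma_2$ has the same null sets as $\sigma_2$, and $\psi:=1/|\delta|$ lies in $L^2(\rho)$ by Lemma~\ref{lem-pairs}(ii). The functions $\psi_n=(|\delta|+1/n)^{-1}$ belong to $\mathcal C$ and increase to $\psi$.

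We construct $h_n\in\mathcal A$ such that each $\phi_n:=\psi_n-|h_n|$ is bounded below by a positive constant. Start with $h_1=0$. Given $h_n$, we have $\phi_n\in\mathcal C$, and Lemma~\ref{lem-modulus} supplies $g_n\in\mathcal A$ with $\frac13\phi_n\leq|g_n|\leq\frac23\phi_n$. Multiplying $g_n$ by a high power of $z$ does not change its modulus. So by the Riemann-Lebesgue lemma we may assume that
\begin{equation}\label{almost-orth}
 |\ip{g_n}{g_j}_{L^2(\rho)}|\leq2^{-n}\qquad\text{for all }j<n.
\end{equation}
Put $h_{n+1}=h_n+g_n$. Then $\phi_{n+1}\geq\phi_n/3$, and the construction continues.

Since $|h_n|\leq\psi$, the partial sums $h_n$ of $\sum g_n$ are bounded in $L^2(\rho)$. The cross terms (\ref{almost-orth}) are absolutely summable over all $j<n$. It follows that $\sum\|g_n\|^2_{L^2(\rho)}<\infty$, and then that $h_n$ converges in $L^2(\rho)$ to a function $h$. Also $0\leq\phi_n\leq3|g_n|$, so $\phi_n\to0$ in $L^2(\rho)$, and hence $|h|=\psi$ a.e. The rows $h_nm$ have entries in $H^\infty(\D^2)$ and converge to $F:=hm$ in $L^2(\sigma_2)$. Thus $F$ has entries in $H^2$, and it is adapted by Lemma~\ref{lem-pairs}(i).
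\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm-main}}\label{sec:conclusion}

For sufficiency we reverse the last step of Section~\ref{sec:finite}. The embedding of $\cH(V)$ into $L^2(\mu_w)$ which appears here is a matrix form of Clark's \cite{Cla}.

\begin{prop}\label{prop-sufficiency}
Let $F$ be adapted to an admissible pair $(V,U)$ of size $k$, and let $M=[F]$. Then multiplication by $F$ is a unitary operator from $\cK:=\cH(V)\otimes H^2_w$ onto $M$. The entries of $F$ and of $FV$ are orthonormal bases of $\cE$ and $\cG$ respectively. In particular $M$ has kernel (\ref{kernel}), and $\Delta_M$ has rank $2k+1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-pairs}, $d\mu_w=(F^*F)(\cdot,w)\,d\sigma$ for almost every $w$. Formula (\ref{F-kernel}) holds because $FV=FU$. Combining it with (\ref{clark}), we see that for $q=k^V_\nu e$ and $r=k^V_\lambda e'$,
\begin{equation*}
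 \int_\T(Fq)(z,w)\ov{(Fr)(z,w)}\,d\sigma(z)=\ip{q}{r}_{\cH(V)}\qquad\text{for a.e. }w.
\end{equation*}
So multiplication by $F$ is isometric on the span of the functions $w^nk^V_\lambda e$, which is dense in $\cK$. Its continuous extension to $\cK$ is still multiplication by $F$, since evaluations at points of $\D^2$ are continuous.

The range $F\cK$ is closed, invariant under $w$, and contained in $[F]$. Because $V(0)=0$, the constants belong to $\cH(V)$. Hence $F\cK$ contains the entries of $F$, and $\cK$ contains the columns of $U$. If $q\in\cH(V)$ and $zq=q'+Vc$ as in (\ref{zq}), then
\begin{equation}\label{z-action}
 zFq=F(q'+Uc)\in F\cK.
\end{equation}
Thus $F\cK$ is a submodule, so it equals $M$, and (\ref{kernel}) follows.

We now have $\cW_2=F\cH(V)$. The function (\ref{z-action}) lies in $\cW_2$ exactly when $Uc$ is constant. As $U$ is inner and $\|U(0)\|<1$, this happens only for $c=0$. Therefore
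\begin{equation*}
 \cN=F\big(\cH(V)\cap z\cH(V)\big)=\{Fq:q\in\cH(V),\ q(0)=0\},
\end{equation*}
and $\cE=F\C^{k+1}$. The columns of $V/z$ are orthonormal vectors in $\cH(V)$, and the inner products of $q$ with them are the entries of $c$. So they span the orthogonal complement of $\{q:zFq\in\cN\}$ in $\cH(V)$. Applying the isometry $q\mapsto zFq$, we conclude that the entries of $FV$ are an orthonormal basis of $\cG$. Lemma~\ref{lem-defect} now gives the rank.
\end{proof}

\begin{prop}\label{prop-uniqueness}
Let $F$ and $F'$ be adapted to admissible pairs $(V,U)$ and $(V',U')$.
\begin{itemize}
\item[(i)] The construction of Section~\ref{sec:finite}, applied to $[F]$ with the bases $F$ and $FV$, returns the pair $(V,U)$.
\item[(ii)] $[F]$ and $[F']$ are unitarily equivalent if and only if $V'=\tau_1V\tau_2$ and $U'=\tau_1U\tau_2$ for constant unitaries $\tau_1,\tau_2$.
\end{itemize}
\end{prop}

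\begin{proof}
(i) The construction returns an admissible pair $(\widetilde V,\widetilde U)$ to which $F$ is adapted, with $F\widetilde U=FV=FU$. The columns of $\widetilde U-U$ lie in $\cK$, where multiplication by $F$ is injective, so $\widetilde U=U$. Both pairs have the Clark measures $(F^*F)(\cdot,w)\,d\sigma$. By (\ref{herglotz}) we get $\widetilde VU^*=VU^*$, and hence $\widetilde V=V$.

(ii) The spaces $\cE,\cG$ and the colligations ${\bf L}_z,{\bf L}_w$ are defined using only the operators $R_1,R_2$ and a choice of orthonormal bases. A change of bases multiplies both transfer functions on the left and right by the same constant unitaries. Together with (i) this proves necessity. Conversely, if the pairs are related as stated, then $F'\tau_1$ is adapted to $(V,U)$. By Lemma~\ref{lem-pairs}(i), $F'\tau_1=\eta F$ for a unimodular function $\eta$ on $\T^2$. Multiplication by $\eta$ is then a unitary equivalence of $[F]$ onto $[F']$.
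\end{proof}

Theorem~\ref{thm-main} is the combination of Propositions~\ref{prop-necessity}, \ref{prop-existence}, \ref{prop-sufficiency} and \ref{prop-uniqueness}.

\section{Two applications}\label{sec:applications}

\subsection{The polynomial case}

Suppose that $M$ has finite defect and is the closure of a nonzero ideal $\mathcal I\subset\C[z,w]$. Write $\mathcal I=\pi\mathcal J$, where $\pi$ is the greatest common divisor of $\mathcal I$. The ideal $\mathcal J$ has finitely many common zeros, and so has finite codimension. Let $F=hm$ and $(V,U)$ be given by Theorem~\ref{thm-main}, so that $M=F\cK$.

\begin{lem}\label{lem-zeros}
The row $m$ vanishes at only finitely many points of $\D^2$.
\end{lem}

\begin{proof}
Let $x=(z_0,w_0)\in\D^2$. Consider the space $\mathcal S$ of bounded functionals $\chi$ on $M$ satisfying $\chi(zf)=z_0\chi(f)$ and $\chi(wf)=w_0\chi(f)$. If $\ell$ is a constant row with $\ell V(z_0)=\ell U(w_0)$, then (\ref{z-action}) shows that the functional $Fq\mapsto\ell q(x)$, $q\in\cK$, belongs to $\mathcal S$. Distinct rows give distinct functionals. So $m(x)=0$ implies $\dim\mathcal S\geq2$.

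On the other hand, suppose $r_0(x)=1$ for some $r_0\in\mathcal J$. For $\chi\in\mathcal S$ and $r\in\mathcal J$ we then have $\chi(\pi r)=\chi(\pi rr_0)=r(x)\chi(\pi r_0)$, so $\dim\mathcal S\leq1$. Thus $m$ can vanish only at common zeros of $\mathcal J$.
\end{proof}

\begin{lem}\label{lem-slices}
Let $f\in\mathcal I$ be nonzero, and write $f=Fq$ with $q\in\cK$. Then $mq$ is a finite sum $\sum\xi_i(z)g_i(z,w)$, where $\xi_i\in H^\infty(\D)$ and the $g_i$ are polynomials in $z$ with coefficients in $H^2_w$. For almost every $w\in\T$, all the $g_i(\cdot,w)$ vanish at every root of $f(\cdot,w)$ in $\C\setminus\D$.
\end{lem}

\begin{proof}
Put $g=mq\in H^2$, so that $f=hg$ on $\T^2$. Fix $w\in\T$ outside a suitable null set, and let $u$ be a unit vector orthogonal to the range of $U(w)$. Multiplying $[V-U\ \ u]$ by $[U\ \ u]^*$ shows that, as a function of $z$, $mu$ is a unimodular constant times $\ov\delta$. Hence $\theta_w:=h\ov\delta$ is a constant multiple of $Fu\in H^2_z$. It is unimodular, so it is inner.

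The function $O_w:=f(\cdot,w)/\theta_w$ is bounded on $\T$. It also equals $g\det(I-b)^{-1}$, which is in the Smirnov class. So $O_w\in H^\infty$, and $\theta_w$ is a finite Blaschke product dividing $f(\cdot,w)$. It follows that $O_w$ is a polynomial of degree at most $\deg f$, vanishing at the roots of $f(\cdot,w)$ in $\C\setminus\D$, and that $g(\cdot,w)=O_w\,\ov\delta(\cdot,w)$.

As $w$ varies, the functions $\ov\delta(\cdot,w)=\det(I-V(\cdot)U(w)^*)$ stay in a finite dimensional subspace of $H^\infty(\D)$. This subspace generates a torsion-free $\C[z]$-module, which is therefore free, with a finite basis $(\xi_i)$. So $\ov\delta(\cdot,w)=\sum\xi_id_i(\cdot,w)$ for polynomials $d_i(\cdot,w)$ of bounded degree, and we put $g_i=O_wd_i$. The functions $z^j\xi_i$ are linearly independent, and only finitely many of them occur. Hence each coefficient of $g_i(\cdot,w)$ is obtained by applying a fixed bounded functional on $H^2_z$ to $g(\cdot,w)$, and so lies in $H^2_w$.
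\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-poly}]
A submodule $\theta N$ is unitarily equivalent to $N$, and has finite defect because $P_N$ is a finite rank perturbation of the identity. For the converse let $M$ be as above. We claim that each irreducible factor $\pi_0$ of $\pi$ is zero-free either on $\D^2$ or on $\{|z|>1,|w|>1\}$.

This is clear if $\pi_0$ involves only one variable. Otherwise let $Z$ be the zero set of $\pi_0$ in $\C^2$, with the following finitely many points removed: those where a partial derivative of $\pi_0$ vanishes, and the isolated points of the intersection of the zero set with $\T^2$. Then $Z$ is a connected Riemann surface on which both $z$ and $w$ are local coordinates.

Let $Y$ be a component of $Z\cap\{|w|<1\}$ with a boundary point $(z_0,w_0)\in Z$ such that $|z_0|\geq1$. We show that $Y$ does not meet $\D^2$. We have $|w_0|=1$, and near this point $Z$ is a graph $z=\zeta(w)$. Moreover $|\zeta|\geq1$ on an arc of $\T$ around $w_0$. (If $|z_0|=1$, the point is not isolated in $Z\cap\T^2$, so $|\zeta|=1$ on such an arc by real analyticity.) Let $f=Fq\in\mathcal I$ be nonzero. By Lemma~\ref{lem-slices} the functions $g_i(\zeta(w),w)$ have nontangential limit $0$ almost everywhere on the arc. By Privalov's uniqueness theorem and analytic continuation, the $g_i$ vanish on $Y$. So $m(x)q(x)=0$ for $x\in Y\cap\D^2$. Since $\mathcal I$ is dense in $F\cK$, this holds for all $q\in\cK$, and thus $m=0$ on $Y\cap\D^2$. That set is open in $Z$, so it is empty by Lemma~\ref{lem-zeros}.

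Our hypotheses on $M$ are symmetric in $z$ and $w$, so the same is true with the variables exchanged. Let $\Omega$ be the union of those components of $Z\cap\{|w|<1\}$ and of $Z\cap\{|z|<1\}$ which meet $\D^2$. These components form a locally finite family of open sets in $Z$. If $Y$ is one of the first kind, each boundary point of $Y$ in $Z$ has $|z|<1$, and so lies in one of the second kind. The same holds with the kinds reversed. Thus $\Omega$ is open and closed in $Z$. If $\Omega$ is empty, $\pi_0$ has no zeros in $\D^2$. If $\Omega=Z$, it has none in $\{|z|>1,|w|>1\}$. This proves the claim.

In the second case the reflection $\widetilde\pi_0=z^iw^j\ov{\pi_0(1/\ov z,1/\ov w)}$, where $(i,j)$ is the bidegree of $\pi_0$, has no zeros in $\D^2$, and $\pi_0/\widetilde\pi_0$ is inner \cite{Rud}. So $\pi=\theta\pi_1$, with $\theta$ rational inner and $\pi_1$ a polynomial without zeros in $\D^2$. By a theorem of Neuwirth, Ginsberg and Newman \cite{NGN}, every such polynomial is cyclic in $H^2$. Hence $M=\theta N$, where $N$ is the closure of $\mathcal J$, and $N$ has finite codimension.
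\end{proof}

\subsection{Yang's numerical invariants}

Let $(\phi_i)$ and $(\psi_j)$ be orthonormal bases of $M\ominus zM$ and $M\ominus wM$. Yang introduced the unitary invariants
\begin{equation*}
 \Sigma_n(M)=\sum_{i,j}|\ip{w^n\phi_i}{z^n\psi_j}|^2,\qquad n\geq0,
\end{equation*}
and conjectured that they always form a decreasing sequence (see \cite{Yang2}). This already fails in rank three.

\begin{prop}
There is a submodule $M$ with $\rank\Delta_M=3$ such that $\Sigma_2(M)=\frac12$ and $\Sigma_3(M)=\frac{23}{40}$.
\end{prop}

\begin{proof}
Let $\alpha=(4+3i)/5$ and $t=z\ov w$, and put
\begin{equation*}
 V=\frac1{\sqrt2}\begin{pmatrix}z\\ z^2\end{pmatrix},\qquad U=\frac1{\sqrt2}\begin{pmatrix}w\\ \ov\alpha w^2\end{pmatrix},\qquad\beta=U^*V=\frac{t+\alpha t^2}{2}.
\end{equation*}
Since $\alpha\neq1$, the function $1-\beta$ has no zeros for $|t|\leq1$, so the pair is admissible by Lemma~\ref{lem-pairs}(iii). Let $M=[F]$ for an adapted row $F$. Write $\gamma=(1-\beta)^{-1}=\sum_{n\geq0}\gamma_nt^n$, so that
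\begin{equation*}
 \gamma_0=1,\qquad\gamma_1=\tfrac12,\qquad\gamma_2=\tfrac14+\tfrac\alpha2.
\end{equation*}

By Propositions~\ref{prop-necessity} and \ref{prop-uniqueness}(i), $\Sigma_n(M)$ is the squared Hilbert-Schmidt norm of the form $\ip{z^nFq}{w^nFr}$ on $\cH(V)\times\cH(U)$. For $q\in\cH(V)$ we have $V^*q=x_1\ov z+x_2\ov z^2$, where $x_j$ is the inner product of $q$ with the $j$th backward shift of $V$. These two backward shifts are orthogonal vectors in $\cH(V)$, of norms $1$ and $1/\sqrt2$. In the same way $U^*r=y_1\ov w+y_2\ov w^2$ for $r\in\cH(U)$.

By (\ref{Phi}), $F^*F=(I-b)^{-1}+\ov\gamma\,UV^*$. The first summand is bounded and analytic in $z$, so it contributes nothing to the form when $n\geq1$. Thus for $n\geq2$,
\begin{equation*}
 \ip{z^nFq}{w^nFr}=\int_{\T^2}t^n\,\ov\gamma\,(V^*q)\,\ov{(U^*r)}\,d\sigma_2=\ov{\gamma_{n-1}}\,x_1\ov{y_1}+\ov{\gamma_{n-2}}\,x_2\ov{y_2}.
\end{equation*}
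It follows that $\Sigma_n(M)=|\gamma_{n-1}|^2+\frac14|\gamma_{n-2}|^2$. Hence $\Sigma_2(M)=\frac12$ and $\Sigma_3(M)=\frac38+\frac14\re\alpha=\frac{23}{40}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A.~B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

\bibitem{Arv} W.~Arveson, \emph{The curvature invariant of a Hilbert module over $\C[z_1,\dots,z_d]$}, J. Reine Angew. Math. 522 (2000), 173--236.

\bibitem{BT} C.~Benhida and D.~Timotin, \emph{Finite rank perturbations of contractions}, Integral Equations Operator Theory 36 (2000), 253--268.

\bibitem{BCL} C.~A. Berger, L.~A. Coburn, and A.~Lebow, \emph{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.

\bibitem{CCP} I.~Chalendar, N.~Chevrot, and J.~R. Partington, \emph{Nearly invariant subspaces for backwards shifts on vector-valued Hardy spaces}, J. Operator Theory 63 (2010), 403--415.

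\bibitem{Cla} D.~N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{DSSS} S.~De, J.~Sarkar, P.~Shankar, and T.~R. Sankar, \emph{Isometric pairs with compact $+$ normal cross-commutator}, preprint, 2024.

\bibitem{DR} R.~G. Douglas and W.~Rudin, \emph{Approximation by inner functions}, Pacific J. Math. 31 (1969), 313--320.

\bibitem{Guo1} K.~Guo, \emph{Defect operators for submodules of $H^2_d$}, J. Reine Angew. Math. 573 (2004), 181--209.

\bibitem{Guo2} K.~Guo, \emph{Defect operators, defect functions and defect indices for analytic submodules}, J. Funct. Anal. 213 (2004), 380--411.

\bibitem{GY} K.~Guo and R.~Yang, \emph{The core function of submodules over the bidisk}, Indiana Univ. Math. J. 53 (2004), 205--222.

\bibitem{HQY} W.~He, Y.~Qin, and R.~Yang, \emph{Numerical invariants for commuting isometric pairs}, Indiana Univ. Math. J. 64 (2015), 1--19.

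\bibitem{Hitt} D.~Hitt, \emph{Invariant subspaces of $H^2$ of an annulus}, Pacific J. Math. 134 (1988), 101--120.

\bibitem{IO} K.~Izuchi and S.~Ohno, \emph{Selfadjoint commutators and invariant subspaces on the torus}, J. Operator Theory 31 (1994), 189--204.

\bibitem{JM} M.~T. Jury and R.~T.~W. Martin, \emph{Extremal multipliers of the Drury-Arveson space}, Proc. Amer. Math. Soc. 146 (2018), 4293--4306.

\bibitem{Man} V.~Mandrekar, \emph{The validity of Beurling theorems in polydiscs}, Proc. Amer. Math. Soc. 103 (1988), 145--148.

\bibitem{NGN} J.~H. Neuwirth, J.~Ginsberg, and D.~J. Newman, \emph{Approximation by $\{f(kx)\}$}, J. Funct. Anal. 5 (1970), 194--203.

\bibitem{Rud} W.~Rudin, \emph{Function theory in polydiscs}, W.~A. Benjamin, New York, 1969.

\bibitem{Sar} D.~Sarason, \emph{Nearly invariant subspaces of the backward shift}, Oper. Theory Adv. Appl. 35, Birkh\"auser, Basel, 1988, 481--493.

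\bibitem{WZZ} P.~Wang, R.~Zhang, and Z.~Zhu, \emph{Arveson's Gauss-Bonnet-Chern formula for Hilbert modules in the multiplier-algebra framework}, arXiv:2606.04398, 2026.

\bibitem{Yang1} R.~Yang, \emph{The core operator and congruent submodules}, J. Funct. Anal. 228 (2005), 469--489.

\bibitem{Yang2} R.~Yang, \emph{A brief survey on operator theory in $H^2(\D^2)$}, arXiv:1810.00133, 2018.

\end{thebibliography}
\end{document}
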